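\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\newenvironment{prf}{\begin{trivlist}\item[]\emph{Proof.}\ }{%
  \hfill$\Box$\end{trivlist}}
\newenvironment{rem}{\begin{trivlist}\item[]\emph{Remark.}\ }{%
  \hfill$\Diamond$\end{trivlist}}
\newcommand{\DDD}{\hfill$\Diamond$}
\newcommand{\wnorm}[1]{\left\|#1\right\|_{\mathrm{T}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A short proof of unique existence for the $1$-dimensional
incompressible fluid system with evaporation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of T.~Hattori's existence and uniqueness theorem
for an incompressible mixture on an interval with unbounded, space-time
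dependent evaporation rates. When the fluid is labelled by its point of
entry, the system becomes an ordinary differential equation for a
measure, and one contraction in total variation gives both existence and
uniqueness. No point process or series expansion is needed. We also
obtain the optimal Lipschitz constant in time, which corrects the
constant in the original statement.
\end{abstract}

MSC2020-class: Primary~35F61; Secondary~45G15, 34G20.

Keywords: quasilinear first-order infinite system, measure valued
solution, contraction principle, stochastic ranking process

\section{Introduction.}
\label{s:intro}

Let the interval $[0,1]$ be filled with an incompressible mixture whose
component $\alpha$ evaporates at rate $w_\alpha(y,t)$ at position $y$ and
time $t$. Whatever evaporates is returned at once at $y=0$, and the
remaining fluid moves towards the closed end $y=1$ to fill the gaps. The
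volume $U_\alpha(y,t)$ of component $\alpha$ in $[y,1)$ then obeys
\begin{equation}
\label{e:pde}
\frac{\partial U_\alpha}{\partial t}
+\Bigl(\sum_\beta V_\beta\Bigr)\frac{\partial U_\alpha}{\partial y}
=-V_\alpha,\qquad
V_\alpha(y,t)=-\int_y^1 w_\alpha(z,t)\,
\frac{\partial U_\alpha}{\partial z}(z,t)\,dz,
\end{equation}
where $U_\alpha(0,t)$ is constant in time and
$\sum_\alpha U_\alpha(y,t)=1-y$.

This system describes the infinite particle limit of the stochastic
ranking process. For rates independent of $y$ it was solved explicitly in
\cite{HH1,HH2,timedep}. Hattori and Kusuoka \cite{HK} treated position
dependent rates which are bounded uniformly in $\alpha$. They used
separate iterations for the characteristics issuing from $t=0$, for the
boundary flux, and for the characteristics issuing from $y=0$.

Hattori \cite{H} replaced the uniform bound by a first moment condition,
and it is this theorem that we reprove. The proof in \cite{H} attaches to
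each family of curves a point process whose intensity depends on the last
arrival time, and expands its probabilities in series of multiple
integrals. Estimates on these series bound the flux, justify the equation
of motion, and give a fixed point in the space of families of curves.
Uniqueness is then proved by a separate argument with coupled Gronwall
inequalities. The later paper \cite{H2} builds on this construction, and
we know of no other proof for unbounded rates.

We change the unknown. Label a portion of fluid by its initial position if
it has not yet evaporated, and by $-s$ if it last entered at $y=0$ at
time $s$. The flow preserves order, so the position of the label $a$ is
the total volume with labels smaller than $a$. Hence the joint
distribution $m_t$ of component and label determines the positions, and
with them the evaporation rate $r_t$ of each portion. It satisfies a
closed equation without a transport term,
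\begin{equation}
\label{e:ode}
\frac{dm_t}{dt}=J_t(r_tm_t)-r_tm_t,
\end{equation}
where $J_t$ resets the label to $-t$. The rate $r_t$ is unbounded.
However, we may let each component evaporate at its maximal rate
$\max_y w_\alpha(y,t)$ and put the excess back where it was. Evaporation
at the maximal rate produces an inflow which does not depend on the
unknown, because the volume of each component is conserved. The excess
rate is bounded uniformly in $\alpha$. Variation of constants therefore
turns (\ref{e:ode}) into a fixed point problem for a positivity
preserving contraction. Every solution of the original problem gives a
solution of (\ref{e:ode}), so uniqueness needs no further estimate.

Several ingredients have earlier sources. The parametrization by initial
and boundary points is that of \cite{HK,H}. The measure $m_t$ occurs as an
auxiliary object in the proof of \cite[Proposition~5]{H}, and an
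integrating factor built from $w(1,t)$ is used in \cite[Lemma~10]{H}.
Reading a position off the times of last jumps is standard for the
move-to-front rule \cite{FH}. Adding the same term to gain and loss is the
uniformization of Markov chains \cite{J}, a device also familiar for the
Boltzmann equation \cite{A}. Contraction in total variation is applied to
age-structured equations with bounded rates in \cite{CY}. Our contribution
is the reduction of the whole theorem to (\ref{e:ode}), together with the
splitting (\ref{e:q}) below, which removes the unbounded rates from the
contraction estimate. The point process representation in \cite{H} is not
part of the theorem, and we do not derive it.

We state the theorem in \S\,\ref{s:main} and introduce the labels in
\S\,\ref{s:labels}. Equation (\ref{e:ode}) is solved in \S\,\ref{s:FP}.
Existence follows in \S\,\ref{s:exist}, and uniqueness in
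\S\,\ref{s:unique}. Only Banach's fixed point theorem and elementary
measure theory are used. Appendix~\ref{s:sharp}, which the proof does not
need, shows that our Lipschitz constant is optimal and that the one stated
in \cite{H} can fail.

\section{Main Result.}
\label{s:main}

We keep the assumptions and notation of \cite{H}. Let $T>0$. Give
$W\subset C^1([0,1]\times[0,T];[0,\infty))$ the supremum norm
$\wnorm{\cdot}$ and the corresponding Borel $\sigma$-algebra
$\mathcal{B}(W)$, and let $\lambda$ be a probability measure on it.
Suppose that
\begin{equation}
\label{e:assump}
M_W:=\int_W\wnorm{w}\lambda(dw)<\infty,\qquad
C_W:=\sup_{w\in W}\wnorm{\frac{\partial w}{\partial y}}<\infty.
\end{equation}
The initial datum is a probability measure
$\mu_0(dw\times dz)=\sigma(w,z)\,\lambda(dw)\,dz$ on $W\times[0,1]$ with
marginals $\lambda$ and $dz$. Characteristics start from the points of
$\Gamma=\Gamma_T$ and are defined on $\Delta_T$, where
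\[
\Gamma_t=([0,1]\times\{0\})\cup(\{0\}\times[0,t]),\qquad
\Delta_T=\{(\gamma,t)\mid 0\le t\le T,\ \gamma\in\Gamma_t\}.
\]

\begin{thm}
\label{t:main}
Exactly one pair, consisting of a function $y_C:\Delta_T\to[0,1]$ and a
family $(\mu_t)_{t\in[0,T]}$ of probability measures on $W\times[0,1]$
starting from the given $\mu_0$, has the following properties.
\begin{enumerate}
\item
The function $y_C(\gamma,t)$ is non-decreasing in $t$. It is
non-decreasing in $y_0$ for $\gamma=(y_0,0)$, and non-increasing in $t_0$
for $\gamma=(0,t_0)$.
\item
Both $y_C$ and $\partial y_C/\partial t$ are continuous, and
$y_C(\cdot,t)$ maps $\Gamma_t$ onto $[0,1]$ for every $t$.
\item
If $h:W\to\mathbb{R}$ is bounded and measurable, then
$H(y,t)=\int_W h(w)\,\mu_t(dw\times[y,1))$ satisfies, on
$[0,1]\times[0,T]$,
\begin{equation}
\label{e:Lip}
|H(y',t')-H(y,t)|\le \sup|h|\;|y'-y|+(\sup h-\inf h)\,M_W\,|t'-t|.
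\end{equation}
\item
For $t\in[0,T]$, $\gamma=(y_0,t_0)\in\Gamma_t$, $y\in[0,1]$ and
$B\in\mathcal{B}(W)$,
\begin{gather}
\label{e:init}
y_C(\gamma,t_0)=y_0,\\
\label{e:cons}
\mu_t(B\times[0,1))=\lambda(B),\\
\label{e:incomp}
\mu_t(W\times[y,1))=1-y,
\end{gather}
and
\begin{equation}
\label{e:motion}
\begin{split}
\mu_t(B\times[y_C(\gamma,t),1))
={}&\mu_{t_0}(B\times[y_0,1))\\
&-\int_{t_0}^t\int_{B\times[y_C(\gamma,s),1)}
w(z,s)\,\mu_s(dw\times dz)\,ds.
\end{split}
\end{equation}
\end{enumerate}
Uniqueness holds even if \textup{(iii)} is not required.
\DDD
\end{thm}

\begin{rem}
This is \cite[Theorem~1]{H}, except for the last sentence and the
coefficient of $|t'-t|$ in (\ref{e:Lip}). For $|h|\le1$ that coefficient
is stated in \cite{H} as $M_We^{2C_WT}$, while the computation given
there (in the proof of Theorem~6) yields $2M_We^{2C_WT}$. Ours is at most
$2M_W$, so (\ref{e:Lip}) always implies the bound proved in \cite{H}. It
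also implies the stated bound if $e^{2C_WT}\ge2$, or if $0\le h\le1$. For
any values of $C_W$ and $T$ with $e^{2C_WT}<2$, the stated bound is false
for some data, by Proposition~\ref{p:sharp}. The change of constant is
therefore necessary.
\end{rem}

\section{Labels and the equation of motion.}
\label{s:labels}

Put $I=[-T,1]$ and $E=W\times I$, and regard $\mu_0$ as a measure on $E$.
The \emph{label} of $(y_0,t_0)\in\Gamma$ is $a=y_0-t_0$. This defines a
homeomorphism from $\Gamma$ to $I$ which takes $\Gamma_t$ to $[-t,1]$. Its
inverse is $a\mapsto(a^+,a^-)$, where $a^\pm=\max(\pm a,0)$.

Labels and positions are related by the usual quantile transform. Let
$\nu$ be a probability measure on $E$ with $\nu(W\times\{a\})=0$ for all
$a$. Put $F(a)=\nu(W\times[-T,a))$, and let $\mu$ be the image of $\nu$
under $(w,a)\mapsto(w,F(a))$. We call $(F,\mu)$ the \emph{spatial form} of
$\nu$.

\begin{lem}
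\label{l:quantile}
A pair $(F,\mu)$ is the spatial form of some such $\nu$ if and only if
$F:I\to[0,1]$ is continuous, non-decreasing and onto, and $\mu$ is a
probability measure on $W\times[0,1]$ with second marginal $dz$. In that
case, for $a\in I$ and measurable $f\ge0$,
\begin{equation}
\label{e:change}
\int_{W\times[F(a),1)}f(w,z)\,\mu(dw\times dz)
=\int_{W\times[a,1]}f(w,F(b))\,\nu(dw\times db).
\end{equation}
\DDD
\end{lem}

\begin{prf}
Given $\nu$, the function $F$ is the distribution function of a measure
without atoms, so it is continuous, non-decreasing and onto. For
$y\in[0,1]$ the set $\{F\ge y\}$ is an interval $[c,1]$ with $F(c)=y$.
Thus $\mu(W\times[y,1])=\nu(W\times[c,1])=1-y$, and in particular
$\mu(W\times\{1\})=0$. If $y=F(a)$, then $c\le a$ and
$\nu(W\times[c,a))=F(a)-F(c)=0$. This gives (\ref{e:change}).

Conversely, given $(F,\mu)$, put $\xi(z)=\max\{a\in I\mid F(a)\le z\}$.
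Then $F(\xi(z))=z$, and $\xi(z)\ge a$ if and only if $z\ge F(a)$. The
image $\nu$ of $\mu$ under $(w,z)\mapsto(w,\xi(z))$ therefore satisfies
$\nu(W\times[a,1])=1-F(a)$. Hence it charges no set $W\times\{a\}$, and
its spatial form is $(F,\mu)$.
\end{prf}

Let $\X$ be the set of families $m=(m_t)_{t\in[0,T]}$ of probability
measures on $E$ such that $t\mapsto m_t(A)$ is Borel measurable for each
Borel set $A\subset E$, and
\begin{equation}
\label{e:X}
m_t(B\times[-t,1])=\lambda(B),\qquad B\in\mathcal{B}(W),\ t\in[0,T].
\end{equation}
In other words, $m_t$ is carried by $W\times[-t,1]$ and has first marginal
$\lambda$. For $m\in\X$ define the position and the rate by
\begin{equation}
\label{e:Yr}
Y(a,t)=m_t(W\times[-T,a)),\qquad r_t(w,a)=w(Y(a,t),t).
\end{equation}
Both are jointly measurable in all their variables, because $Y$ is
measurable in $t$ and left-continuous in $a$, the evaluation
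$(w,y,t)\mapsto w(y,t)$ is continuous, and $W$ is separable.

For a finite signed measure $\nu$ on $E$, we write $\|\nu\|=|\nu|(E)$ for
the total variation norm, $f\nu$ for the measure with density $f$ with
respect to $\nu$, and $J_s\nu$ for the image of $\nu$ under
$(w,a)\mapsto(w,-s)$. The linear map $J_s$ preserves first marginals, and
$\|J_s\nu\|\le\|\nu\|$. Time integrals of measures are taken set by set.
Since $0\le r_t(w,a)\le\wnorm{w}$, (\ref{e:X}) gives
\begin{equation}
\label{e:flux}
\|r_tm_t\|\le M_W.
\end{equation}

\begin{lem}
\label{l:equiv}
For $m\in\X$ and $t\in[0,T]$, the equation
\begin{equation}
\label{e:E}
m_t=\mu_0+\int_0^t\bigl(J_s(r_sm_s)-r_sm_s\bigr)\,ds
\end{equation}
holds if and only if, for all $a\in[-t,1]$ and $B\in\mathcal{B}(W)$,
\begin{equation}
\label{e:L}
m_t(B\times[a,1])=\mu_0(B\times[a,1])
-\int_{a^-}^t(r_sm_s)(B\times[a,1])\,ds.
\end{equation}
\DDD
\end{lem}

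\begin{prf}
Both sides of (\ref{e:E}) are finite signed measures carried by
$W\times[-t,1]$. By the $\pi$-$\lambda$ theorem, they are equal if and
only if they agree on the sets $B\times[a,1]$ with $a\in[-t,1]$. For
$s>a^-$, the measure $J_s(r_sm_s)$ vanishes on such a set. For $s<a^-$, it
gives the set the same mass as $r_sm_s$ does, since the two measures have
the same first marginal and are carried by
$W\times[-s,1]\subset W\times[a,1]$.
\end{prf}

\section{Fixed point.}
\label{s:FP}

\begin{thm}
\label{t:FP}
Exactly one $m\in\X$ satisfies \textup{(\ref{e:E})} for all $t\in[0,T]$.
\DDD
\end{thm}

\begin{prf}
Put
\[
k_s(w)=\max_{y\in[0,1]}w(y,s),\qquad
e_{s,t}(w)=\exp\Bigl(-\int_s^tk_u(w)\,du\Bigr).
\]
For $m\in\X$ let $g_s=k_s-r_s$, so that $0\le g_s\le C_W$ by
(\ref{e:assump}). Define
\begin{equation}
\label{e:q}
q_s=g_sm_s+J_s(r_sm_s)
=(k_s\lambda)\otimes\delta_{-s}+g_sm_s-J_s(g_sm_s),
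\end{equation}
where the second equality holds because $m_s$ has first marginal
$\lambda$. The first expression shows that $q_s$ is a non-negative measure
carried by $W\times[-s,1]$, with first marginal $k_s\lambda$. Now set
\begin{equation}
\label{e:Phi}
\Phi(m)_t=e_{0,t}\,\mu_0+\int_0^te_{s,t}\,q_s\,ds.
\end{equation}
This measure is non-negative, measurable in $t$, and carried by
$W\times[-t,1]$. Its first marginal is
$(e_{0,t}+\int_0^tk_se_{s,t}\,ds)\lambda=\lambda$. Thus $\Phi$ maps $\X$
into itself.

We claim that $\Phi(m)$ is the only $n\in\X$ which solves the linear
equation
\begin{equation}
\label{e:linear}
n_t=\mu_0+\int_0^t(q_s-k_sn_s)\,ds,\qquad t\in[0,T].
\end{equation}
Here both $q_s$ and $k_sn_s$ have mass at most $M_W$. Fubini's theorem and
$\int_s^tk_ue_{s,u}\,du=1-e_{s,t}$ give
\[
\int_0^tk_u\Phi(m)_u\,du=(1-e_{0,t})\mu_0+\int_0^t(1-e_{s,t})q_s\,ds,
\]
so $\Phi(m)$ is a solution. The difference of two solutions satisfies
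$\nu_t=-\int_0^tk_s\nu_s\,ds$. By induction on $j$, the restriction of
$\nu_t$ to $\{\wnorm{w}\le N\}\times I$ has norm at most $2(Nt)^j/j!$ for
every $j\ge0$. Letting $j\to\infty$ and then $N\to\infty$ gives $\nu_t=0$,
which proves the claim. For $n=m$, equation (\ref{e:linear}) is
(\ref{e:E}). The solutions of (\ref{e:E}) in $\X$ are therefore exactly
the fixed points of $\Phi$.

Let $m,m'\in\X$, and mark the quantities associated with $m'$ by a prime.
By (\ref{e:Yr}) and (\ref{e:assump}) we have
$|g_s-g'_s|\le C_W\|m_s-m'_s\|$ everywhere on $E$. In the second
expression in (\ref{e:q}), the term $(k_s\lambda)\otimes\delta_{-s}$ is
the same for $m$ and $m'$. Hence
\begin{equation}
\label{e:key}
\begin{split}
\|q_s-q'_s\|&\le2\|g_sm_s-g'_sm'_s\|\\
&\le2\|g_s(m_s-m'_s)\|+2\|(g_s-g'_s)m'_s\|\le4C_W\|m_s-m'_s\|.
\end{split}
\end{equation}
Choose $\kappa>4C_W$, and put $d(m,m')=\sup_te^{-\kappa t}\|m_t-m'_t\|$.
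The space $(\X,d)$ contains the constant family $\mu_0$. It is complete,
since its defining conditions are preserved by limits in total variation.
As $0\le e_{s,t}\le1$, (\ref{e:Phi}) and (\ref{e:key}) give
\[
\|\Phi(m)_t-\Phi(m')_t\|\le4C_W\,d(m,m')\int_0^te^{\kappa s}\,ds
\le\frac{4C_W}{\kappa}\,e^{\kappa t}\,d(m,m').
\]
So $\Phi$ is a contraction, and it has exactly one fixed point.
\end{prf}

\section{Existence of solution.}
\label{s:exist}

Let $m$ be given by Theorem~\ref{t:FP}. Equations (\ref{e:E}) and
(\ref{e:flux}) imply
\begin{equation}
\label{e:reg}
\|m_{t'}-m_t\|\le2M_W|t'-t|,\qquad m_t(W\times da)\le(1+M_W)\,da,
\end{equation}
the latter by discarding the negative term in (\ref{e:E}). In particular,
$Y$ is continuous on $I\times[0,T]$, and $m_t$ has a spatial form
$(Y(\cdot,t),\mu_t)$. At $t=0$ we recover the given $\mu_0$, since
$Y(a,0)=a^+$. Define
\begin{equation}
\label{e:yC}
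y_C((a^+,a^-),t)=Y(a,t),\qquad -t\le a\le1.
\end{equation}
We check that $(y_C,\mu_t)$ has the properties in Theorem~\ref{t:main}.

\medskip\noindent\emph{Property} (iv).
The equalities $Y(a,0)=a^+$ and $Y(-t,t)=0$ give (\ref{e:init}). The
marginals of $\mu_t$ are $\lambda$ and $dz$, by (\ref{e:X}) and
Lemma~\ref{l:quantile}. This gives (\ref{e:cons}) and (\ref{e:incomp}).
For $\gamma=(y_0,t_0)\in\Gamma_t$ with label $a$, we have
\begin{equation}
\label{e:dict}
\begin{split}
\mu_t(B\times[y_C(\gamma,t),1))&=m_t(B\times[a,1]),\\
\int_{B\times[y_C(\gamma,t),1)}w(z,t)\,\mu_t(dw\times dz)
&=(r_tm_t)(B\times[a,1]),\\
\mu_{t_0}(B\times[y_0,1))&=\mu_0(B\times[a,1]).
\end{split}
\end{equation}
The first two identities are cases of (\ref{e:change}). The third is clear
if $t_0=0$, and both its sides equal $\lambda(B)$ if $y_0=0$. By
(\ref{e:dict}), equation (\ref{e:motion}) coincides term by term with
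(\ref{e:L}), which holds by Lemma~\ref{l:equiv}.

\medskip\noindent\emph{Properties} (i) \emph{and} (ii).
The function $Y$ is continuous and non-decreasing in $a$, with $Y(-t,t)=0$
and $Y(1,t)=1$. This proves continuity, monotonicity in $\gamma$, and
surjectivity. Taking $B=W$ in (\ref{e:L}), we obtain for $t\ge a^-$
\begin{equation}
\label{e:V}
Y(a,t)=a^++\int_{a^-}^tV(a,s)\,ds,\qquad
V(a,s):=(r_sm_s)(W\times[a,1])\in[0,M_W].
\end{equation}
So $y_C$ is non-decreasing in $t$, and it remains to show that $V$ is
continuous. Define $V_N$ in the same way as $V$, with $r_s\wedge N$ in
place of $r_s$. Then
\[
0\le V-V_N\le\int_W(\wnorm{w}-N)^+\,\lambda(dw),
\]
so $V_N\to V$ uniformly. Moreover, $|V_N(a',s')-V_N(a,s)|$ is at most
\[
N\|m_{s'}-m_s\|
+\int_E\bigl|(r_{s'}\wedge N)\one_{W\times[a',1]}
-(r_s\wedge N)\one_{W\times[a,1]}\bigr|\,dm_s.
\]
As $(a',s')\to(a,s)$, the integrand tends to $0$ outside the $m_s$-null
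set $W\times\{a\}$. By (\ref{e:reg}) and bounded convergence, $V_N$ is
continuous. Hence so is $V$.

\medskip\noindent\emph{Property} (iii).
For $t'=t$, (\ref{e:Lip}) follows from (\ref{e:incomp}). By the triangle
inequality it remains to treat $y'=y$ and $t<t'$. Choose $a\ge-t$ with
$Y(a,t)=y$, and put $\bar y=Y(a,t')\ge y$. Subtracting (\ref{e:L}) at time
$t$ from (\ref{e:L}) at time $t'$, and using (\ref{e:dict}), we find
\[
\mu_{t'}(B\times[y,1))-\mu_t(B\times[y,1))
=\mu_{t'}(B\times[y,\bar y))-\int_t^{t'}(r_sm_s)(B\times[a,1])\,ds.
\]
As a function of $B$, the right hand side is a difference of two
non-negative measures. By (\ref{e:incomp}) and (\ref{e:V}), each has total
mass $\bar y-y\le M_W(t'-t)$. The integrals of $h$ against them thus
differ by at most $(\sup h-\inf h)M_W(t'-t)$, as required.

\section{Uniqueness of the solution.}
\label{s:unique}

Let $(y_C,\mu_t)$ be any pair which starts from $\mu_0$ and satisfies (i),
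(ii) and (iv). Define $Y(a,t)$ by (\ref{e:yC}) for $a\ge-t$, and put
$Y(a,t)=0$ for $a<-t$. By (i), (ii) and (\ref{e:init}), the function
$Y(\cdot,t):I\to[0,1]$ is continuous, non-decreasing and onto. By
(\ref{e:incomp}) and Lemma~\ref{l:quantile}, $(Y(\cdot,t),\mu_t)$ is the
spatial form of a probability measure $m_t$ on $E$. In particular, $Y$ is
related to $m$ as in (\ref{e:Yr}), and the identities (\ref{e:dict}) hold
for the same reasons as before.

The first of these identities at $a=-t$, together with (\ref{e:cons}),
gives (\ref{e:X}). The function $t\mapsto m_t(B\times[a,1])$ equals
$\lambda(B)$ for $t<a^-$, and is non-increasing for $t\ge a^-$ by
(\ref{e:motion}). It is therefore Borel measurable, and by the
$\pi$-$\lambda$ theorem so is $t\mapsto m_t(A)$ for every Borel set
$A\subset E$. Thus $m\in\X$.

Now (\ref{e:dict}) turns (\ref{e:motion}) into (\ref{e:L}). By
Lemma~\ref{l:equiv}, $m$ is the unique family of Theorem~\ref{t:FP}. Since
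$m_t$ determines its spatial form, $(y_C,\mu_t)$ is the pair constructed
in \S\,\ref{s:exist}. Theorem~\ref{t:main} is proved.

\appendix

\section{Optimality of the Lipschitz constant.}
\label{s:sharp}

\begin{prp}
\label{p:sharp}
Let $T>0$, $C\ge0$ and $c<2$. There are data with $C_W=C$, and a function
$h$ with $|h|\le1$, such that the solution satisfies
$|H(\frac12,t)-H(\frac12,0)|>c\,M_W\,t$ for all small $t>0$.
\DDD
\end{prp}

\begin{prf}
For $L>0$, let $W$ consist of $w_0=0$ and
$w_1(y,t)=L+C\bigl((\frac12-y)^+\bigr)^2$, each with $\lambda$-measure
$\frac12$. Then $C_W=C$ and $M_W=L/2+C/8$. Take
$\sigma(w_0,\cdot)=2\cdot\one_{[0,1/2)}$ and
$\sigma(w_1,\cdot)=2\cdot\one_{[1/2,1]}$, and let $h(w_0)=1$, $h(w_1)=-1$.

For $0\le a\le\frac12$ put
$\varphi_i(a,t)=\mu_t(\{w_i\}\times[Y(a,t),1))$. Equation
(\ref{e:motion}) gives $\varphi_0(a,t)=\frac12-a$. It also shows that the
non-negative quantity $\varphi_1(a,t)-\varphi_1(\frac12,t)$ is
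non-increasing in $t$. This quantity is $0$ at $t=0$, and hence for all
$t$. Since $Y(\frac12,t)\ge\frac12$, all the mass counted by
$\varphi_1(a,t)$ lies where $w_1=L$. So (\ref{e:motion}) gives
$\varphi_1(a,t)=\frac12e^{-Lt}$.

Given $t$, choose $a=\frac12e^{-Lt}$. Then
$\varphi_0(a,t)+\varphi_1(a,t)=\frac12$, so $Y(a,t)=\frac12$ by
(\ref{e:incomp}). Consequently
\[
H(\tfrac12,t)=\varphi_0(a,t)-\varphi_1(a,t)=\tfrac12-e^{-Lt}.
\]
The derivative at $t=0$ is $L$, which exceeds $c\,M_W$ when $L$ is large.
\end{prf}

For example, with $C=0$ and $L=1$ the bound stated in \cite{H} would read
$1-e^{-t}\le t/2$, which fails for $0<t\le1$.

\begin{thebibliography}{99}

\bibitem{A}
L.~Arkeryd,
\textit{On the Boltzmann equation. Part I: Existence},
Arch. Rational Mech. Anal. \textbf{45} (1972), 1--16.

\bibitem{CY}
J.~A.~Ca\~nizo, H.~Yolda\c{s},
\textit{Asymptotic behaviour of neuron population models structured by
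elapsed-time}, arXiv:1803.07062.

\bibitem{FH}
J.~A.~Fill, L.~Holst,
\textit{On the distribution of search cost for the move-to-front rule},
Random Structures Algorithms \textbf{8} (1996), 179--186.

\bibitem{timedep}
Y.~Hariya, K.~Hattori, T.~Hattori, Y.~Nagahata, Y.~Takeshima,
T.~Kobayashi,
\textit{Stochastic ranking process with time dependent intensities},
arXiv:1010.5045.

\bibitem{HH1}
K.~Hattori, T.~Hattori,
\textit{Existence of an infinite particle limit of stochastic ranking
process}, arXiv:0804.0321.

\bibitem{HH2}
K.~Hattori, T.~Hattori,
\textit{Equation of motion for incompressible mixed fluid driven by
evaporation and its application to online rankings},
Funkcial. Ekvac. \textbf{52} (2009), 301--319.

\bibitem{H}
T.~Hattori,
\textit{Point process with last-arrival-time dependent intensity and
$1$-dimensional incompressible fluid system with evaporation},
arXiv:1409.5117. (Statements and numbering refer to the arXiv text.)

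\bibitem{H2}
T.~Hattori,
\textit{Cancellation of fluctuation in stochastic ranking process with
space-time dependent intensities}, arXiv:1612.09398.

\bibitem{HK}
T.~Hattori, S.~Kusuoka,
\textit{Stochastic ranking process with space-time dependent intensities},
arXiv:1204.4767.

\bibitem{J}
A.~Jensen,
\textit{Markoff chains as an aid in the study of Markoff processes},
Skand. Aktuarietidskr. \textbf{36} (1953), 87--91.

\end{thebibliography}

\end{document}
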